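# Characteristic polynomials of abelian varieties of arbitrary dimension over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haloui described the characteristic polynomials of abelian threefolds over $\mathbb F_q$. We give a description in every dimension $g$ that uses the least possible number of polynomial inequalities. Our main result determines the distribution of the coefficients as $g\to\infty$, uniformly in $q$. It gives an asymptotic formula for the number of isogeny classes over a fixed finite field, which was previously known only up to a factor $e^{O(g\log g)}$. We also count classes by Newton polygon, and we prove, with a sharp rate, J. Lee's conjecture that almost all isogeny classes are simple.

## 1. Introduction

Let $q=p^n$, and let $\operatorname{ord}$ be the $p$-adic valuation. For $a\in\mathbb R^g$ put
$$P_a(T)=T^{2g}+a_1T^{2g-1}+\dots+a_gT^g+qa_{g-1}T^{g-1}+\dots+q^g=T^gQ_a(T+q/T).$$
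Call $P_a$ a *Weil polynomial* if $a\in\mathbb Z^g$ and all its roots have absolute value $\sqrt q$. Let $s_k$ be the $k$-th power sum of the roots, with $s_0=2g$. Then
$$s_k+a_1s_{k-1}+\dots+a_{k-1}s_1+ka_k=0\qquad(1\le k\le g).\tag{1}$$
Let $I_q(g)$ be the number of characteristic polynomials, or equivalently of isogeny classes, of $g$-dimensional abelian varieties over $\mathbb F_q$. Put
$$v_g=\frac{2^g}{g!}\prod_{j=1}^g\Big(\frac{2j}{2j-1}\Big)^{g+1-j},\qquad \mathcal V=\mathcal V_q(g)=v_g\,q^{g(g+1)/4}.$$

### Previous results

For $g=3$, Haloui [Ha] treated three questions: which coefficients occur, when $P_a$ is irreducible, and which $p$-adic conditions are needed. Haloui–Singh and Sohn extended her inequalities to $g=4,5$, and Marseglia [Ma] corrected all three statements. Cerchia, Liu, Mocanu, Yao and Ye [CL] gave necessary inequalities for $g=6$. Following Hayashida and Sohn, they also carried the lists of $p$-adic conditions up to $g=7$.

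For general $g$, the best results I know are these.

* DiPippo and Howe [DH] proved $I_q(g)\sim(1-1/p)\mathcal V$ for fixed $g$ and $q\to\infty$. Their error term is useful only when $q$ exceeds roughly $6^{2g^2}$.
* For fixed $q$, the lower bound in [DH] and the upper bound of Lipnowski and Tsimerman [LT] give $I_q(g)=q^{g(g+1)/4}e^{O(g\log g)}$.
* Lee [Le] proved that the proportion of simple classes has limit superior $1$ as $g\to\infty$. He conjectured that it tends to $1$ [Le, Conjecture 1.4].

### Results

We begin with the exact description. Let $\sigma_i(a)\in\mathbb Z[q,a_1,\dots,a_g]$ be the sum of the principal $i\times i$ minors of
$$M(a)=\big(q^{\min(k,l)}s_{|k-l|}-s_{k+l}\big)_{1\le k,l\le g}.$$

**Theorem 1.** *For $a\in\mathbb R^g$, all roots of $P_a$ have absolute value $\sqrt q$ if and only if $\sigma_1(a),\dots,\sigma_g(a)\ge0$. No system of fewer than $g$ polynomial inequalities $F_i\ge0$ defines this region. For $a\in\mathbb Z^g$, $P_a$ is the characteristic polynomial of an abelian variety if and only if these inequalities hold and*

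**(HT)** *$n$ divides $e\cdot\operatorname{ord}F(0)$ for each monic irreducible factor $F$ of $P_a$ over $\mathbb Q_p$, where $e$ is the multiplicity of $F$.*

For $g=3$ this replaces Haloui's inequalities by three, with no radicals and no exceptional cases. The tools in Theorem 1 are classical. The main new results are Theorems 2–5, which answer her three questions quantitatively in large dimension.

Let $e_k=1$ for even $k$ and $e_k=0$ for odd $k$. For $S\subset\mathbb Z^m$, with $s_k$ given by (1), define
$$\Gamma_m(S)=\sum_{(a_1,\dots,a_m)\in S}\ \prod_{k=1}^m\sqrt{\frac{k}{4\pi q^k}}\,\exp\Big(-\frac{(s_k+e_kq^{k/2})^2}{4kq^k}\Big),\qquad \Theta_q=\lim_{m\to\infty}\Gamma_m(\mathbb Z^m).$$
Let $\mu_d$ be the Haar probability that $T^dW(T+q/T)$ satisfies (HT), where $W\in\mathbb Z_p[x]$ is monic and $W\equiv x^d \pmod p$. Thus $\mu_0=1$. Put
$$c_q=(1-1/p)\sum_{d\ge0}\mu_d\,p^{-d}.$$
Then $1-1/p\le c_q\le1$, and $c_p=1$.

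**All implied constants are absolute; in particular they do not depend on $q$.** We assume that $g$ exceeds an absolute constant, which we do not compute, and write $\delta_g=(\log g)^{15}/g$.

**Theorem 2 (the coefficients).** *There is an absolute constant $C_0$ with the following property. Let $C_0\log g\le m\le g^{1/16}$ and $S\subset\mathbb Z^m$. For $m<k\le g$, choose a residue class $\alpha_k \bmod N_k$ with $1\le N_k\le 2^{-m/2}q^{k/2}$. Then the number of Weil polynomials with $(a_1,\dots,a_m)\in S$ and $a_k\equiv\alpha_k \pmod{N_k}$ for all $k>m$ is*
$$\frac{\mathcal V}{\prod N_k}\Big[\big(1+O(m^{15}/g)\big)\Gamma_m(S)+O(2^{-m/5})\Big].\tag{2}$$

**Theorem 3 (isogeny classes).** *For $m$ and $S$ as above, the number of isogeny classes with $(a_1,\dots,a_m)\in S$ is $c_q\mathcal V$ times the bracket in (2). In particular,*
$$I_q(g)=\big(1+O(\delta_g)\big)\,c_q\,\Theta_q\,v_g\,q^{g(g+1)/4}.$$

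We will see that $1<\Theta_q<1+10^{-33}$. So for fixed $q$ the number of Weil polynomials is not asymptotic to the volume $\mathcal V$, although the limiting ratio is very close to $1$.

**Theorem 4 (Newton polygons).** *Let $\mathcal N:[0,2g]\to[0,g]$ be a symmetric Newton polygon with integral vertices and slopes in $[0,1]$. Suppose that it has $r$ distinct slopes below $1/2$ and $p$-rank at least $C_0\log g+5$. Suppose also that the denominators of its slopes are prime to $n$, which is automatic for $q=p$. Then the number of isogeny classes with polygon $\mathcal N$ is*
$$\big(1+O(\delta_g)\big)\,\Theta_q\,(1-1/p)^r\,p^{-\sum_{k=1}^g\lceil n\mathcal N(k)\rceil}\,\mathcal V.$$

**Theorem 5 (simplicity).** *The proportion of isogeny classes that are not simple is*
$$\big(1+O(\delta_g)\big)\,I_q(1)\sqrt{g/4\pi}\;q^{-g/2}.$$
*The proportion that have a reducible characteristic polynomial, or are not geometrically simple, is at most $g^{O(1)}q^{-(g-1)/2}$. In particular, Lee's conjecture holds.*

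### Method

We count boxes as in [DH], but in power-sum coordinates as in [LT]. In the first coordinates the lattice is coarse compared with the typical fluctuations, so we need the volumes of individual slices of the region. We obtain them in §4 by a change of variables in the style of Johansson [Jo].

The region also has thin cusps, which might contain many lattice points. We rule this out in §5, using the fact that every minor of the relevant Jacobian matrix is a Fourier coefficient of its determinant.

## 2. Proof of Theorem 1

We use Hermite's method. Related positivity conditions appear in [DK, §3.1] and [HP].

Let $x_1,\dots,x_g$ be the roots of $Q_a$. The condition on $P_a$ says that every $x_i$ lies in $[-2\sqrt q,2\sqrt q]$. If $x=z+q/z$, then $z^k-(q/z)^k=(z-q/z)E_{k-1}(x)$, where $E_{k-1}$ is a real monic polynomial of degree $k-1$. Hence
$$M(a)_{kl}=\sum_i(4q-x_i^2)E_{k-1}(x_i)E_{l-1}(x_i).$$
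So $M(a)$ represents the form $R\mapsto\sum_i(4q-x_i^2)R(x_i)^2$ on real polynomials of degree less than $g$.

If all $x_i$ lie in the interval, this form is nonnegative. Suppose some $x_i$ does not. Interpolation gives a real $R$ that vanishes at all roots other than $x_i$ and $\bar x_i$ and satisfies $(4q-x_i^2)R(x_i)^2=-1$. So the form takes a negative value. Finally, a real symmetric matrix is positive semidefinite exactly when all elementary symmetric functions of its eigenvalues are nonnegative. This proves the first claim.

For minimality we adapt an argument of Grötschel and Henk for polytopes [GH]. Suppose the inequalities $F_i\ge 0$ define the region. Let $H_j$ be the affine space of those $a$ with $(x-2\sqrt q)^j\mid Q_a$, and let $0\le j<g$.

The points of $H_{j+1}$ whose other $g-j-1$ roots are distinct and interior to the interval form a nonempty open subset of $H_{j+1}$. Each such point lies in the region and is a limit of points of $H_j$ outside it. So at each such point, some $F_i$ with $F_i|_{H_j}\not\equiv0$ vanishes. Therefore some $F_i$ vanishes on all of $H_{j+1}$ but not on all of $H_j$. The $g$ values of $j$ give $g$ different polynomials.

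For the last claim we use the Honda–Tate theorem [Ta]. A product $\prod h^{e_h}$ of minimal polynomials of Weil numbers is a characteristic polynomial exactly when each $e_h$ kills the local invariants attached to $h$ in $\mathbb Q/\mathbb Z$. These invariants are $\operatorname{ord}F(0)/n$ for the irreducible $p$-adic factors $F$ of $h$, and $1/2$ at real places. Real roots of a Weil polynomial $P_a$ have even multiplicity, so only (HT) remains. ∎

## 3. Preliminaries

In §§3–6, $m$ is as in Theorem 2. The letter $C$ denotes absolute constants, and $C_0$ is chosen last.

### The Gaussian sums

By (1), the $k$-th factor in $\Gamma_m$ is a normal density in $a_k$. Its variance is $2q^k/k$, and its mean $\xi_k$ depends only on $q$ and $a_1,\dots,a_{k-1}$. By Poisson summation, its sum over $a_k\in\mathbb Z$ is
$$1+2\sum_{r\ge1}\chi_k^{r^2}\cos(2\pi r\xi_k),\qquad \chi_k=e^{-4\pi^2q^k/k}.$$
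Thus $\Theta_q$ exists, and $\Gamma_m(\mathbb Z^m)=\Theta_q+O(2^{-m})$.

We have $\xi_1=0$ and $\xi_2=(a_1^2+q)/2$. Apart from the case $q=k=2$, the $\chi_k$ with $k\ge2$ sum to less than $10^{-11}\chi_1$. In that case $\chi_2=\chi_1$, but the term $2\chi_2$ is multiplied by
$$\sum_{a_1}(-1)^{a_1}\Gamma_1(\{a_1\})=\sum_{r\in\mathbb Z}e^{-8\pi^2(r+1/2)^2}<10^{-8}.$$
Hence $\Theta_q=1+2e^{-4\pi^2q}(1+\vartheta)$ with $|\vartheta|<10^{-6}$. In particular $1<\Theta_q<1+10^{-33}$.

### Coordinates

Let $\Delta=\{0\le\theta_1\le\dots\le\theta_g\le\pi\}$, and put
$$t_k(\theta)=\sum_i2\cos k\theta_i,\qquad u_k=t_k/k,\qquad u=(u_1,\dots,u_g),\qquad y=(u_1,\dots,u_m).$$
The map $u$ is injective on $\Delta$. Its Jacobian matrix is $J=(-2\sin k\theta_i)_{k,i}$, and
$$\rho:=|\det J|=\prod_i2\sin\theta_i\prod_{i<j}|2\cos\theta_i-2\cos\theta_j|.$$
The set $V=u(\Delta)$ has volume $\int_\Delta\rho=v_g$ [DH, Proposition 2.2.1].

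Put $U_k(a)=s_k/(kq^{k/2})$. For $a\in\mathbb Z^g$, $P_a$ is a Weil polynomial if and only if $U(a)\in V$. By (1),
$$U_k(a)=-q^{-k/2}a_k+(\text{a function of }a_1,\dots,a_{k-1}).\tag{3}$$
Let $\Lambda\subset\mathbb R^m$ be the image of $\mathbb Z^m$ under $(U_1,\dots,U_m)$. By (3), the translates of $\prod_{k\le m}[0,q^{-k/2})$ by $\Lambda$ partition $\mathbb R^m$. Each has volume $w=\prod_{k\le m}q^{-k/2}$.

Define a probability density on $\mathbb R^m$ by
$$\gamma(b)=\prod_{k\le m}\sqrt{k/4\pi}\;e^{-(kb_k+e_k)^2/4k}.$$
The term of $\Gamma_m$ corresponding to $b\in\Lambda$ is $w\gamma(b)$. Finally, put
$$K=\{b\in\mathbb R^m:|kb_k|\le m^3\text{ for all }k\},\qquad G(R)=\{\theta\in[0,\pi]^g:|t_k|\le R\text{ for }1\le k\le2m\}.$$

Outside $K$ we have $\gamma\le2^{m/2}e^{-m^5/10}\tilde\gamma$, where $\tilde\gamma$ is the same Gaussian density with doubled variances. Poisson summation as above gives $w\sum_\Lambda\tilde\gamma=O(1)$. Therefore
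$$w\sum_{b\in\Lambda\setminus K}\gamma(b)=O(2^{-m}).\tag{4}$$

### Concentration

Let $X_k=\sum_i\sin(k\theta_i)\,\partial/\partial\theta_i$, and write $\operatorname{div}_\rho X=\operatorname{div}X+X\log\rho$.

**Lemma 1.** *We have*
$$\operatorname{div}_\rho X_k=\frac g2(t_k+e_k)+\frac{k+1}4t_k+\frac14\sum_{r=1}^{k-1}t_rt_{k-r}+\frac12\sum_{\substack{0<l<k\\ l\equiv k\ (2)}}t_l.$$

*Proof.* Let $\Pi$ be the product of $|z-z'|$ over unordered pairs among the $2g$ points $e^{\pm i\theta_j}$. Then $\rho^2=\Pi\cdot\prod_j2\sin\theta_j$. For each pair,
$$X_k\log|z-z'|=\tfrac12\operatorname{Re}\frac{(z+z')(z^k-z'^k)}{z-z'}=\tfrac12\operatorname{Re}\Big(z^k+z'^k+2\sum_{r=1}^{k-1}z^rz'^{k-r}\Big).$$
Summing over pairs gives $X_k\log\Pi=\frac12\big((2g-k)t_k+\sum_{r=1}^{k-1}t_rt_{k-r}\big)$. Combine this with $\operatorname{div}X_k=kt_k/2$ and the identity
$$\sin k\theta\cot\theta=\cos k\theta+e_k+\sum_{0<l<k,\ l\equiv k\,(2)}2\cos l\theta.\qquad∎$$

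Let $\mathbf P$ be the probability measure on $[0,\pi]^g$ with density $\rho/(g!\,v_g)$. For $0\le j\le g$, let $\mathbf P_j$ be the law of
$$\theta^*=(\theta_1,\dots,\theta_{g-j},\varphi_1,\dots,\varphi_j).$$
Here $\theta$ has law $\mathbf P$, and the $\varphi_i$ are uniform on $[0,\pi]$, independent of each other and of $\theta$. Note that $|t_k(\theta^*)-t_k(\theta)|\le4j$. Put $\Phi(b)=\sum_{k\le m}2^{-k/2}|kb_k|$.

**Lemma 2.** *For $0\le j\le m^2$ we have $\mathbf P_j(G(m^3/2))\ge1-2^{-m^3}$ and $\mathbf E_j\,e^{\Phi(y)}\le C^{j+1}$.*

*Proof.* We use the Bakry–Émery–Herbst inequality; see [BL]. It says that if a probability density $e^{-H}$ on an open convex set has $\operatorname{Hess}H\ge\kappa>0$, then every $L$-Lipschitz function $F$ satisfies
$$\mathbf E\,e^{s(F-\mathbf EF)}\le e^{s^2L^2/2\kappa}\qquad(s\in\mathbb R).$$

Factor $\cos\theta_i-\cos\theta_l$ into sines and use $(-\log\sin)''\ge1$. This shows that the Hessian of $-\log\rho$ on $\Delta^\circ$, evaluated at a vector $\xi$, is at least
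$$\tfrac14\sum_{i<l}\big((\xi_i-\xi_l)^2+(\xi_i+\xi_l)^2\big)+\sum_i\xi_i^2\ \ge\ \tfrac g2|\xi|^2.$$
The symmetric function $t_k$ is $2k\sqrt g$-Lipschitz. Hence
$$\operatorname{Var}t_k\le8k^2,\qquad \mathbf P(|t_k-\mathbf Et_k|>x)\le2e^{-x^2/16k^2}.$$

Since $\rho$ vanishes on $\partial\Delta$, we have $\mathbf E\operatorname{div}_\rho X_k=0$. Let $k\le2m$, and suppose that $|\mathbf Et_l|\le2$ for $0<l<k$. Lemma 1 gives
$$\tfrac g2|\mathbf Et_k|\le\tfrac g2+\tfrac14\sum_{r=1}^{k-1}\big(4+8r(k-r)\big)+\tfrac k2\le\tfrac g2+2k^3\le g.$$
By induction, $|\mathbf Et_k|\le2$ for $1\le k\le2m$.

The complement of $G(m^3/2)$ therefore has $\mathbf P_j$-measure at most
$$4m\exp\big(-(m^3/2-2-4m^2)^2/64m^2\big)\le2^{-m^3}.$$
The function $\Phi(y)$ is $O(\sqrt g)$-Lipschitz, has mean $O(1)$, and changes by $O(j)$ when $\theta$ is replaced by $\theta^*$. This gives the second claim. ∎

## 4. Volumes of slices

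Fix $0\le j\le m^2$. We work on the space of pairs $(\theta,\varphi)$, in the region where $\theta^*\in G(4m^5)$. The fields $X_l$ act on $\theta$ only.

For $k,l\le m$ we have $X_l\,u_k(\theta^*)=-\frac12M_{kl}$, where
$$M_{kl}=4\sum_{i\le g-j}\sin k\theta_i\sin l\theta_i=2g\,\delta_{kl}+O(m^5).$$
(For $j=0$ this is a normalized corner of the matrix in Theorem 1.) For $h\in\mathbb R^m$, set $\lambda=-2M^{-1}h$ and $Y_h=\sum_{l\le m}\lambda_lX_l$. Expanding $M^{-1}$ in a Neumann series gives
$$Y_h\,y(\theta^*)=h,\qquad \lambda_l=-h_l/g+O(m^5|h|_1/g^2),\qquad|\lambda|_1\le2|h|_1/g.\tag{5}$$

In particular, $y(\theta^*)$ is a submersion. Each of its fibres carries the quotient of the law of $(\theta,\varphi)$ by Lebesgue measure on $\mathbb R^m$, that is, the coarea measure. For $R\le3m^5$, let $f_{j,R}(b)$ be the mass of the part of the fibre over $b$ where $\theta^*\in G(R)$. This is defined for every $b$, and it has two properties:

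* $\mathbf P_j(G(R)\cap\{y\in A\})=\int_Af_{j,R}$ for Borel sets $A\subset\mathbb R^m$.
* $v_gf_{0,R}(b)$ is the $(g-m)$-dimensional volume of the slice of $u(\Delta^\circ\cap G(R))$ over $b$.

**Lemma 3.** *If $R+8m|h|_1\le R'\le3m^5$, then for every $b$,*
$$\frac{f_{j,R}(b)}{\gamma(b)}\le\exp\big(C|h|_1(j+m^{11}/g)\big)\,\frac{f_{j,R'}(b+h)}{\gamma(b+h)}.$$

*Proof.* Follow the flow of $Y_h$ for time $1$. Along a trajectory, all the $\theta_i$ solve the same scalar differential equation, for which $0$ and $\pi$ are stationary. So distinct angles in $(0,\pi)$ stay distinct and stay in $(0,\pi)$.

By (5), for $k\le2m$ the function $t_k(\theta^*)$ changes at speed at most $2kg|\lambda|_1\le8m|h|_1$. So the flow exists up to time $1$. It injects the part of the fibre over $b$ lying in $G(R)$ into the part of the fibre over $b+h$ lying in $G(R')$.

The flow covers a translation of $\mathbb R^m$. It therefore multiplies the fibre measure by its full Jacobian, which is $\exp\int_0^1\operatorname{div}_\rho Y_h$. Here
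$$\operatorname{div}_\rho Y_h=\sum_l\lambda_l\operatorname{div}_\rho X_l+\sum_lX_l\lambda_l.$$

The entries of $X_lM$ are $O(mg)$, and $X_l\lambda=-M^{-1}(X_lM)\lambda$. So the second sum is $O(m^2|h|_1/g)$.

For the first sum, write $y=y(\theta^*)$. Then $t_l(\theta)=ly_l+O(j)=O(m^5)$, and Lemma 1 gives $\operatorname{div}_\rho X_l=\frac g2(t_l(\theta)+e_l)+O(m^{11})$. Together with (5), this yields
$$\operatorname{div}_\rho Y_h=-\tfrac12\sum_lh_l(ly_l+e_l)+O\big(|h|_1(j+m^{11}/g)\big).$$
The main term is $h\cdot\nabla\log\gamma(y)$, whose integral along the trajectory is $\log\gamma(b+h)-\log\gamma(b)$. ∎

**Lemma 4.** *For $b\in K$ and $m^5/2\le R\le2m^5$, we have $f_{0,R}(b)=(1+O(m^{15}/g))\,\gamma(b)$.*

*Proof.* For $b'\in K$ we have $|b-b'|_1\le2m^3(1+\log m)\le m^4/32$. Lemma 3, applied in both directions, gives
$$e^{-Cm^{15}/g}f_{0,R-m^5/4}(b')\le\frac{f_{0,R}(b)}{\gamma(b)}\,\gamma(b')\le e^{Cm^{15}/g}f_{0,R+m^5/4}(b').$$
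Integrate over $b'\in K$. The integral of $\gamma$ is $1-O(1/g)$. By Lemma 2, so are the integrals of $f_{0,R\pm m^5/4}$. ∎

## 5. Neighbourhoods of the boundary

Let $A_j(\theta)$ be the sum of the absolute values of all minors of $J(\theta)$ of size $g-j$, with $A_g=1$. This is a symmetric function of $\theta$.

**Lemma 5.** *If a Borel set $E\subset[0,\pi]^g$ is invariant under permutations of the coordinates, then $\int_{E\cap\Delta}A_j\le g^{2j}v_g\mathbf P_j(E)$.*

*Proof.* Consider the minor that omits the last $j$ columns and the rows $k_1,\dots,k_j$. By orthogonality of the sines and multilinearity of the determinant, it equals
$$\pm\,\pi^{-j}\int_{[0,\pi]^j}\det J(\theta_1,\dots,\theta_{g-j},\varphi)\prod_{i=1}^j\sin(k_i\varphi_i)\,d\varphi.$$
Its absolute value is therefore at most $\pi^{-j}\int\rho(\theta_1,\dots,\theta_{g-j},\varphi)\,d\varphi$. This is $g!\,v_g$ times the density of $\mathbf P_j$.

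By symmetry, the absolute value of each of the $\binom gj^2\le g^{2j}$ minors has integral at most $g!\,v_g\mathbf P_j(E)$ over $E$. Sum over the minors and divide by $g!$. ∎

Put
$$\eta=2^{-m/2},\qquad L=\lceil2^{m/4}\rceil,\qquad\tau=\pi/L,\qquad\tau'=\pi/(L+g-1).$$
Then $\eta\le\tau^2$. Write $\tilde O(x)$ for a quantity bounded by $g^Cx$, with $C$ independent of $C_0$. If $\theta-\theta_0=\tilde O(\tau)$, then
$$J(\theta)=J(\theta_0)+\tilde O(\tau),\qquad u(\theta)=u(\theta_0)+J(\theta_0)(\theta-\theta_0)+\tilde O(\tau^2).\tag{6}$$

Cover $\Delta$ by the cubes $B=\prod_i[\nu_i\tau,(\nu_i+1)\tau]$, with integers $0\le\nu_1\le\dots\le\nu_g<L$. To each $B$ associate the cube
$$B'=\prod_i[(\nu_i+i-1)\tau',(\nu_i+i)\tau'].$$
The cubes $B'$ lie inside $\Delta$ and have disjoint interiors. A point of $B$ and a point of $B'$ differ by at most $g\tau$ in each coordinate.

Let $\varepsilon=g^{C_1}\tau$, where the absolute constant $C_1$ is large enough for $\varepsilon\tau$ to absorb the $\tilde O(\tau^2)$ errors below. Let $\omega=g^2\varepsilon$. For $C_0$ large we have $\omega\le2^{-m/5}$ and $(\tau/\tau')^g\le2$.

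Let $J_i$ be the columns of $J$, and define the Minkowski sum
$$Z(\theta)=\sum_{i=1}^g[0,\tau]J_i(\theta)+[0,\varepsilon\tau]^g.$$
The volume of a sum of segments in $\mathbb R^g$ is the sum of the absolute determinants of all $g$-element subsets of the generating vectors. Hence
$$\operatorname{vol}Z(\theta)=\tau^g\sum_{j=0}^g\varepsilon^jA_j(\theta).$$
If $E$ is symmetric and $\mathcal B$ is a family of cubes with $B'\subset E$ for all $B\in\mathcal B$, then Lemma 5 gives
$$\sum_{B\in\mathcal B}\frac1{\operatorname{vol}B'}\int_{B'}\tau^g\varepsilon^jA_j\ \le\ 2v_g\,\omega^j\,\mathbf P_j(E).\tag{7}$$

**Lemma 6.** *We have $\operatorname{vol}\big(u(\Delta\setminus G(m^3))+[-\eta,\eta]^g\big)=O(2^{-m^3/5}v_g)$.*

*Proof.* By (6), the set $u(B)+[-\eta,\eta]^g$ lies in a translate of $Z(\theta)$ for every $\theta\in B'$. If $B$ meets $\Delta\setminus G(m^3)$, then $B'$ lies in the complement $E$ of $G(m^3/2)$. By (7), the volume in question is at most $2v_g\sum_j\omega^j\mathbf P_j(E)$. Use Lemma 2 for $j\le m^2$, and $\mathbf P_j(E)\le1$ for $j>m^2$. ∎

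For $b\in K$ put
$$\mathcal F_b=\{\theta\in\partial\Delta\cap G(2m^5):y(\theta)=b\},\qquad \mathcal T(b)=\operatorname{vol}_{g-m}\big(u(\mathcal F_b)+\{0\}^m\times[-\eta,\eta]^{g-m}\big).$$

**Lemma 7.** *We have $w\sum_{b\in\Lambda\cap K}\mathcal T(b)=O(2^{-m/5}v_g)$.*

*Proof.* **Step 1: from a slice to a full-dimensional volume.** Fix $b$, and let $\beta=g^4\tau$. For $\theta\in\mathcal F_b$ and $h\in[-\beta,\beta]^m$, put $\theta^h=\theta+Y_h(\theta)$, using the field $Y_h$ with $j=0$.

By (5), $\theta^h-\theta=\tilde O(\tau)$. Also $\theta^h\in\Delta$, because $x\mapsto x+\sum_l\lambda_l\sin lx$ is increasing and fixes $0$ and $\pi$.

Let $\mathcal F(B,h)=\{\theta\in\mathcal F_b:\theta^h\in B\}$. For each $h$, these sets cover $\mathcal F_b$. Call $B$ *active* if $\mathcal F(B,h)$ is nonempty for some $h$, and in that case fix a point $\theta_B$ in one such set.

If $\theta\in\mathcal F(B,h)$, then $\theta-\theta_B=\tilde O(\tau)$. The identity $M_1^{-1}-M_2^{-1}=M_1^{-1}(M_2-M_1)M_2^{-1}$ then gives $Y_h(\theta)-Y_h(\theta_B)=\tilde O(\tau^2)$. By (6),
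$$u(\theta)+J(\theta_B)Y_h(\theta_B)=u(\theta_B)+J(\theta_B)(\theta^h-\theta_B)+\tilde O(\tau^2).$$

The vector $J(\theta_B)Y_h(\theta_B)$ does not depend on $\theta$, and its first $m$ coordinates are $h$. So a translate of $u(\mathcal F(B,h))+\{0\}^m\times[-\eta,\eta]^{g-m}$ lies in the slice over $b+h$ of
$$Z_B=u(\theta_B)+J(\theta_B)(B-\theta_B)+[-g^C\tau^2,g^C\tau^2]^g.$$
The set $Z_B$ does not depend on $h$. Summing over $B$ and integrating over $h$ gives
$$(2\beta)^m\,\mathcal T(b)\le\sum_{B\text{ active}}\operatorname{vol}Z_B.$$

**Step 2: using the boundary condition.** Since $\theta_B\in\partial\Delta$, some column of $J(\theta_B)$ is zero or equals another column. Delete it, and in the second case double the other column. This does not change $Z_B$ up to translation.

By (6), for every $\theta\in B'$ the set $Z_B$ lies in a translate of the set obtained from $Z(\theta)$ by the same deletion and doubling. Only $g-1$ columns of $J$ remain, so the term $j=0$ disappears from the volume:
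$$\operatorname{vol}Z_B\le2\tau^g\sum_{j\ge1}\varepsilon^jA_j(\theta).$$

Put $\beta'=\beta+3g^2\tau$, so that $(\beta'/\beta)^m\le2$. For active $B$ there is an $h$ with $\theta_B^h\in B$, and $y(\theta_B^h)=b+h+\tilde O(\tau^2)$. Hence $B'$ lies in the symmetric set
$$E_b=G(2m^5+1)\cap\{|y-b|_\infty\le\beta'\}.$$
Now (7) gives
$$\mathcal T(b)\le4v_g(2\beta)^{-m}\sum_{j\ge1}\omega^j\,\mathbf P_j(E_b).\tag{8}$$

**Step 3: summing over $b$.** First let $1\le j\le m^2$. Take $z\in[-\beta',\beta']^m$ and $h\in\prod_{k\le m}[0,q^{-k/2})$, and put $x=b+z+h$. Then $|h|_1<3$. Concavity of $\log\gamma$ gives $\gamma(x-h)/\gamma(x)\le e^{\Phi(x)+2}$. So Lemma 3 gives
$$f_{j,2m^5+1}(b+z)\le C^je^{\Phi(x)}f_{j,3m^5}(x).$$

Integrate over $h$ and sum over $b\in\Lambda$. The boxes swept out by $x$ partition $\mathbb R^m$, so by Lemma 2,
$$w\sum_bf_{j,2m^5+1}(b+z)\le C^j\,\mathbf E_je^{\Phi(y)}\le C'^{\,j}.$$
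Integrating over $z$ gives $w\sum_b\mathbf P_j(E_b)\le(2\beta')^mC'^{\,j}$. By (8), these values of $j$ contribute at most $8v_g\sum_{j\ge1}(C'\omega)^j=O(\omega v_g)$ to $w\sum_b\mathcal T(b)$.

For $j>m^2$ use $\mathbf P_j(E_b)\le1$ together with
$$w\,\#(\Lambda\cap K)\le(2m^3+1)^m,\qquad(2\beta)^{-m}\le2^{m^2/4},\qquad\sum_{j>m^2}\omega^j\le2^{-m^3/5}.$$
These values of $j$ contribute $O(2^{-m}v_g)$. ∎

## 6. Proof of Theorem 2

Put $\ell_k=N_kq^{-k/2}\le\eta$ and $\ell=\prod_{k>m}\ell_k$. To each $a\in\mathbb Z^g$ satisfying the congruences, attach the *cell*
$$U(a)+\{0\}^m\times\prod_{k>m}[0,\ell_k).$$
By (3), the cells over a given $b\in\Lambda$ partition $\{b\}\times\mathbb R^{g-m}$.

Among the cells with $(a_1,\dots,a_m)\in S$, let $n^+$ be the number that meet $V$, and let $n^-$ be the number contained in $u(\Delta^\circ)$. The number we want lies between $n^-$ and $n^+$. We prove that **both $n^+$ and $n^-$ are given by (2).**

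Call a cell *central* if it lies over a point of $K$ and $|kU_k(a)|\le m^5$ for all $k\le2m$.

*Non-central cells.* Such a cell can meet $V$ only in $u(\Delta\setminus G(m^3))$. Thicken it by $\prod_{k\le m}[0,\eta q^{-k/2})$ in the first $m$ coordinates. The resulting boxes are disjoint, have sides at most $\eta$, and have volume $\eta^mw\ell$. By Lemma 6, the number of non-central cells meeting $V$ is
$$O\big(2^{m^2/2-m^3/5}v_g/(w\ell)\big)=O\big(2^{-m}v_g/(w\ell)\big).$$

*Central cells.* Fix $b\in\Lambda\cap K$. The central cells over $b$ cover the part of the slice where $|ku_k|\le m^5/2$ for $k\le2m$. They are contained in the part where $|ku_k|\le2m^5$ for $k\le 2m$.

Cells are connected, $u(\Delta^\circ)$ is open, and $V$ is closed. So a central cell that meets $V$ but is not contained in $u(\Delta^\circ)$ must meet $u(\mathcal F_b)$. Such cells have total measure at most $\mathcal T(b)$.

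Writing $n^\pm(b)$ for the two counts restricted to central cells over $b$, we obtain
$$v_gf_{0,m^5/2}(b)-\mathcal T(b)\le\ell\,n^-(b)\le\ell\,n^+(b)\le v_gf_{0,2m^5}(b)+\mathcal T(b).$$

Multiply by $w/v_g$ and sum over the $b\in K$ that come from $S$. By Lemma 4, Lemma 7, (4) and the bound for non-central cells,
$$\frac{w\ell}{v_g}\,n^\pm=\big(1+O(m^{15}/g)\big)\Gamma_m(S)+O(2^{-m/5}).$$
Since $v_g/(w\ell)=\mathcal V/\prod N_k$, this proves the theorem. ∎

From now on let $m_0=\lceil C_0\log g\rceil$. For $m=m_0$ and $S=\mathbb Z^m$, the bracket in (2) is $\Theta_q(1+O(\delta_g))$.

## 7. The $p$-adic conditions

### Proof of Theorem 3

The map from $a$ to the coefficients of $Q_a$ is affine, integral and unitriangular. So for Haar-random $a\in\mathbb Z_p^g$, the polynomial $Q=Q_a$ is a Haar-random monic polynomial.

By Hensel's lemma, $Q=WW_1$ with $W$ monic, $W\equiv x^d \pmod p$ and $W_1(0)$ a unit. A given $d<g$ has probability $(1-1/p)p^{-d}$. Given $d$, the factor $W$ is Haar-distributed, because the factorization is a bijection modulo every power of $p$.

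The roots of $P_a$ that come from $W_1$ have valuation $0$ or $n$, so they impose no condition in (HT). Thus (HT) has probability $c_q+O(p^{-g})$. We now show that, outside a small set, (HT) is a congruence condition allowed by Theorem 2.

Let $D=\lceil2\log_2g\rceil$. Call $a$ *regular* if $d\le D$ and every root $x$ of $W$ satisfies
$$\operatorname{ord}\big(x(x^2-4q)W'(x)\big)\le4D^2.$$

*Most $a$ are regular.* Let $1\le d\le D$. The product of the integral elements $x(x^2-4q)W'(x)$ over the roots of $W$ is $\pm d^d\prod_zW(z)$. Here $z$ runs over $0$, $\pm2\sqrt q$ and the $d-1$ roots of $W'$.

Fix all coefficients of $W$ except the constant term, which is uniform in $p\mathbb Z_p$. The points $z$ are then fixed, and each event $\operatorname{ord}W(z)>D$ has probability at most $p^{-D}$. If none of these events occurs, the product has valuation at most $d\operatorname{ord}(d)+(d+2)D\le4D^2$. So $a$ is irregular with probability at most $(D+3)p^{-D}=O(1/g)$.

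*Stability.* Put $E=\lfloor g/8\rfloor$. Suppose that $a$ is regular, and that $\tilde a\in\mathbb Z_p^g$ satisfies $\tilde a_k\equiv a_k\pmod{q^E}$ for all $k>g/2$. We claim that $a$ satisfies (HT) if and only if $\tilde a$ does.

With $x=T+q/T$, the expression $T^i+(q/T)^i$ is an integral combination of the monomials $q^lx^{i-2l}$. Hence $Q_{\tilde a}-Q_a$ lies in the ideal $(p,x)^E$. In particular, $d$ is the same for both.

Let $x$ be a root of $W$. Then $\operatorname{ord}x\ge1/D$, so $Q_{\tilde a}(x)$ and $Q'_{\tilde a}(x)-Q'_a(x)$ have valuation at least $(E-1)/D$. Also $\operatorname{ord}Q_a'(x)=\operatorname{ord}W'(x)\le4D^2$. Hensel's lemma gives a root $\tilde x\in\mathbb Q_p(x)$ of $Q_{\tilde a}$ with
$$\operatorname{ord}(\tilde x-x)\ge(E-1)/D-4D^2>4D^2+2.$$

The roots of $W$ are simple, and their differences have valuation at most $4D^2$. So the $\tilde x$ are distinct, and they are all the roots of $Q_{\tilde a}$ of positive valuation. Krasner's lemma gives $\mathbb Q_p(\tilde x)=\mathbb Q_p(x)$. Moreover $\operatorname{ord}\tilde x=\operatorname{ord}x$. The ratio $(\tilde x^2-4q)/(x^2-4q)$ differs from $1$ by an element of valuation greater than $2$, so it is a nonzero square.

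Therefore the roots of $T^2-xT+q$ and of $T^2-\tilde xT+q$ have the same valuations and the same degrees over $\mathbb Q_p$. They are simple roots of $P_a$ and $P_{\tilde a}$ respectively. These data determine whether (HT) holds, which proves the claim.

*Conclusion.* Take $N_k=q^E$ for $k>g/2$, and $N_k=1$ otherwise. These moduli are allowed in Theorem 2. On every residue class that contains a regular point, (HT) holds everywhere or nowhere. The remaining classes form a proportion $O(1/g)$. Thus the classes on which (HT) holds everywhere form a proportion $c_q+O(1/g)$, and so do those on which it holds somewhere.

Sum (2) over each of these two families, and use Theorem 1 and $c_q\ge1/2$. ∎

### Proof of Theorem 4

The polynomial $P_a$ has normalized Newton polygon $\mathcal N$ if and only if $\operatorname{ord}a_k\ge n\mathcal N(k)$ for $1\le k\le g$, with equality at the $r$ vertices in that range. These conditions have density $(1-1/p)^rp^{-\sum_k\lceil n\mathcal N(k)\rceil}$.

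They also imply (HT). Indeed, let $F$ be an irreducible $p$-adic factor whose slope is $i/s$ in lowest terms. Then $\operatorname{ord}F(0)=ni\deg F/s$ is an integer, and $\gcd(s,ni)=1$. So $s\mid\deg F$, and $n\mid\operatorname{ord}F(0)$.

Let $f\ge m_0+4$ be the $p$-rank. There is no condition on $a_k$ for $k<f$. For $f\le k\le g$ we have $\mathcal N(k)\le(k-f)/2$, and the condition on $a_k$ depends only on its class modulo
$$N_k=p^{\lceil n\mathcal N(k)\rceil+1}\le q^{(k-f)/2+2}\le2^{-m_0/2}q^{k/2}.$$
Apply Theorem 2 with $m=m_0$, and sum over the relevant classes. ∎

## 8. Proof of Theorem 5

**Reducible polynomials.** Let $\mathcal W(k)$ be the number of Weil polynomials of degree $2k$. Then $\mathcal W(k)=O(\mathcal V_q(k))$ for all $k\ge1$. For large $k$ this is Theorem 2, and for bounded $k$ it follows from $|a_i|\le\binom{2k}iq^{i/2}$.

Set $v_0=1$. Wallis's formula gives
$$\frac{v_i}{v_{i-1}}=\frac2i\prod_{l\le i}\frac{2l}{2l-1}=\sqrt{\frac{4\pi}i}\,\big(1+O(1/i)\big).$$
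Hence
$$\mathcal W(k)\,\mathcal W(g-k)\le(C\sqrt g)^k\,q^{-k(g-k)/2}\,\mathcal V.\tag{9}$$
Since $k(g-k)=2(g-2)+(k-2)(g-k-2)$, the sum of (9) over $2\le k\le g/2$ is $O(gq^{-(g-2)}\mathcal V)$.

For $g\ge3$, a reducible Weil polynomial is a product of two Weil polynomials of positive degree. To see this, split off an irreducible factor without real roots, or the square of an irreducible factor with a real root. So the number of reducible Weil polynomials is $O(\sqrt g\,q^{-(g-1)/2}\mathcal V)$. In particular, a proportion $1-O(\delta_g)$ of isogeny classes are simple.

**Non-simple classes.** A non-simple class is either the product of an elliptic curve and a simple variety of dimension $g-1$, or a product of two varieties of dimension at least $2$.

By Theorem 3 and the previous paragraph, both applied in dimension $g-1$, the number of classes of the first kind is
$$\big(1+O(\delta_g)\big)\,I_q(1)\,c_q\Theta_q\mathcal V_q(g-1).$$
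The number of the second kind is $O(gq^{-(g-2)}\mathcal V)$, which is absorbed in the error term. Now divide by $I_q(g)$ and use
$$\mathcal V_q(g-1)/\mathcal V_q(g)=\big(1+O(1/g)\big)\sqrt{g/4\pi}\;q^{-g/2}.$$
This proves the first claim.

**Geometric simplicity.** Suppose that $P_a$ is irreducible but its class is not geometrically simple. Then some power of Frobenius has degree less than $2g$ over $\mathbb Q$. So $P_a$ has roots $z$ and $\zeta z$, with $\zeta\ne1$ a root of unity. Since $[\mathbb Q(\zeta):\mathbb Q]\le4g^2$, there are $g^{O(1)}$ possibilities for $\zeta$.

The Laurent polynomial $R(T)=T^{-g}P_a(T)-a_g$ depends only on $a_1,\dots,a_{g-1}$, and $R(z)=R(\zeta z)=-a_g$. If $a_{g-1}\ne0$, then $R(T)-R(\zeta T)$ is nonzero and has at most $2g$ zeros in $\mathbb C^\times$. So for each $(a_1,\dots,a_{g-1})$ with $a_{g-1}\ne0$, only $g^{O(1)}$ values of $a_g$ can arise in this way.

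Put $N=\lfloor2^{-m_0/2}q^{(g-1)/2}\rfloor$. Take $m=m_0$, $N_g=N$, and all other $N_k=1$. By (3), each $(a_1,\dots,a_{g-1})$ that extends to a Weil polynomial gives a different cell meeting $V$. The estimate for $n^+$ in §6 shows that there are $O(\mathcal V/N)$ such vectors.

Theorem 2 with $N_{g-1}=N$ shows that only $O(\mathcal V/N)$ Weil polynomials have $a_{g-1}=0$.

Including the reducible polynomials, the number of exceptional classes is therefore at most $g^{O(1)}q^{-(g-1)/2}\mathcal V$. Dividing by $I_q(g)$ and using Theorem 3 proves the second claim. ∎
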